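# Exact solitons of the quantum KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The KdV equation, quantized with respect to the Gardner–Zakharov–Faddeev bracket, is considered on the whole axis. We prove that at every momentum the lower end of the spectrum is an eigenvalue for exactly one value of the charge. The eigenvalue is simple, and the charge is given by an explicit quadrature. As a result, the fermionic Fock space contains one stationary soliton for each charge $-2,-3,\dots$. Its parameter obeys an exact quantization rule, of which Pogrebkov's rule is the limit of large charge. The solitons are stable for all times. In the bosonic Fock space the Hamiltonian at fixed positive momentum has no eigenvalues.

## 1. Introduction

The Korteweg–de Vries equation
$$v_t=6vv_x-\alpha^2v_{xxx},\qquad\alpha>0,$$
has the solitons $v=-2\kappa^2\cosh^{-2}\big(\kappa(x-4\kappa^2t)/\alpha\big)$. Quantization of its first Poisson bracket gives $[v(x),v(y)]=i\delta'(x-y)$ and the normally ordered Hamiltonian
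$$H_1=\int dx\,:\!v^3+\tfrac{\alpha^2}{2}v_x^2\!:\,.$$
Pogrebkov [1] realized $v$ on the whole axis as $\sqrt{2\pi}\,j$, where $j$ is the current of a massless Fermi field. He constructed states in which the mean of $v$ has the soliton profile at one instant. Integrality of the charge then gave
$$\kappa=\frac{\sqrt{2\pi}}{4\alpha}N,\qquad N=1,2,\dots\tag{1.1}$$
These are coherent states, and their construction does not involve $H_1$. The spectral problem was left open.

On the circle this problem was solved for $\alpha=0$ by Dubrovin [2] and studied perturbatively by Ruzza and Yang [3]. On the axis, Pustilnik and Matveev [4] obtained dispersion laws of the soliton and the phonon from limits of the Lieb–Liniger and Toda models. They also estimated the number of fermions in a soliton. Matveev [5] conjectured, and checked numerically, that these curves bound the spectrum. That the cloud of soft bosons around an excitation is determined by its dispersion law is a principle of the phenomenology of one-dimensional liquids [6]; see [7] for KdV. These works do not decide whether a soliton eigenvector exists, or in which Hilbert space.

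Here we construct the soliton as an exact eigenvector at every momentum, with no small parameter. We prove its uniqueness and stability and find the exact form of (1.1).

The difficulty is an infrared one. Our scheme follows Fröhlich's treatment of the Nelson model [8, 9]: a pull-through formula identifies the soft cloud, and compactness gives a state in a coherent representation. Two further steps are needed. First, the nonperturbative result [10] for that model holds for almost every momentum, whereas a quantization rule concerns a discrete set of momenta. So we need smoothness of the dispersion law, and we derive that law for $H_1$ itself. Second, there is no bare particle here, and we must prove that the bosons stay together.

Section 2 describes the charged sectors, and Section 3 states the results. In Section 4 we find the ends of the spectrum, and in Section 5 we study states near them. The proofs are completed in Section 6.

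## 2. Charged sectors

For $k>0$ put $a_k=\int e^{ikx}j(x)\,dx$, so that $[a_k,a_l^*]=k\delta(k-l)$. With all integrals over positive momenta,
$$P=\int a_k^*a_k\,dk,\qquad V=\int k^2a_k^*a_k\,dk,\qquad K=\frac12\iint(a_{k+l}^*a_ka_l+\text{h.c.})\,dk\,dl,$$
$$H_1=g(K+\beta V),\qquad g=6/\sqrt{2\pi},\qquad\beta=\alpha^2/g.$$

For real $q$, let $\mathcal H_q$ be the bosonic Fock space in which $a_k$ acts as the standard annihilation operator plus $q\,1_{k\le R}$. Changing $R$, or adding a function in $L^2(dk/k)$ to the shift, gives an equivalent representation. The number $q$ is the charge $\int j\,dx$. By bosonization [11], the fermionic Fock space of [1] is $\bigoplus_{q\in\mathbb Z}\mathcal H_q$.

The substitution $j\to-j$ reverses the signs of $q$ and $K$. It is therefore enough to study the *upper* end of the spectrum of
$$H=K+bV,\qquad b=\pm\beta.$$
The soliton corresponds to $b=-\beta$.

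A configuration $x$ is a finite or countable collection of momenta $x_i>0$ with finite sum $|x|$. Put $r=q$ if $q\ne0$, and $r=1$ if $q=0$. The Wiener–Itô isomorphism [12] identifies $\mathcal H_q$ with $L^2(\Lambda)$, where $\Lambda$ is as follows.

- For $q=0$, it is the measure $\sum_m\frac1{m!}\prod_{i\le m}r^2dx_i/x_i$ on finite configurations.
- For $q\ne0$, it is this measure for the momenta above $R$, times the Poisson law of intensity $q^2dk/k$ on $(0,R)$.

In both cases $P=|x|$ and
$$(a_kf)(x)=rf(x\cup k),\qquad\int\sum_iG(x\setminus x_i,x_i)\,d\Lambda=r^2\iint G(z,k)\,d\Lambda(z)\frac{dk}k.\tag{2.1}$$
The space of momentum $p>0$ is $\mathcal H_q(p)=L^2(\Lambda_p)$, where
$$\int f\,d\Lambda_p=\frac{r^2}p\int_{|z|<p}f\big(z\cup(p-|z|)\big)\,d\Lambda(z).\tag{2.2}$$
For $q\neq0$, $\Lambda_p$ is a multiple of the Poisson–Dirichlet law $PD(q^2)$ scaled to total mass $p$.

By (2.1), the normally ordered form $H$ is the form of the operator
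$$(Hf)(x)=\frac1r\sum_{i<l}x_ix_lf(x^{il})+\frac r2\sum_ix_i\int_0^{x_i}f(x^{i,w})\,dw+b\sum_ix_i^3f(x).\tag{2.3}$$
Here $x^{il}$ is obtained by merging $x_i$ and $x_l$, and $x^{i,w}$ by splitting $x_i$ into $w$ and $x_i-w$. These are the *moves* of the split–merge chain [13]. The two smaller momenta of a move are its *parts*.

By the Schur test, $H$ is bounded on each subspace $P\le R$, so it is self-adjoint. Dilation of momenta identifies the spaces $\mathcal H_q(p)$ and turns $H$ into $p^2K+bp^3V$, which is norm continuous in $p$.

Given a small $\sigma$, call a boson *soft* if its momentum is at most $\sigma$, and *hard* otherwise. Let $m_\sigma$ be the total soft momentum and $N_\sigma$ the number of hard bosons. Then $\mathcal H_q$ is the tensor product of a soft factor and the Fock space $\mathcal F_\sigma$ of hard bosons. The latter does not depend on $q$.

Let $H^\sigma$ be $H$ without the terms containing a soft mode. It acts on $\mathcal F_\sigma$. Splittings with a soft part have total rate $O(\sigma)$, and mergings have total rate $O(1)$. The Schur test therefore gives
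$$\|H-H^\sigma\|\le C\sigma^{1/2}\qquad\text{on }P\le R.\tag{2.4}$$

We shall often mark one boson, chosen with probability proportional to its momentum, and record the others. By (2.2) this defines an isometry
$$(\iota_pf)(z)=rp^{-1/2}f\big(z\cup(p-|z|)\big)$$
from $\mathcal H_q(p)$ into the subspace $P<p$ of $\mathcal H_q$. Separating the moves of the marked boson in (2.3), we get $\iota_pH=\widetilde H_p\iota_p$, where
$$\widetilde H_p=H+b(p-P)_+^3+\int\big[(p-P-w)_+a_w+\text{h.c.}\big]dw.\tag{2.5}$$
This operator commutes with the projection onto $P<p$.

For a unit vector $\chi\in\mathcal H_q(p)$, let $\rho_\sigma(\chi)$ be the reduced density matrix of $\iota_p\chi$ on $\mathcal F_\sigma$. It describes the modes $k>\sigma$ of the field as seen from the marked boson. For a wave packet in $\mathcal H_q$, we average it over the distribution of the total momentum.

## 3. Solitons and quantization of their parameters

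Let
$$\mu_+(s)=\log\frac s{\sin s}+1-s\cot s\quad(0<s<\pi),\qquad\mu_-(s)=\log\frac{\sinh s}s+s\coth s-1\quad(s>0),$$
and put $I_\nu(\lambda)=\int_{\mu_\pm(s)<\lambda}(\lambda-\mu_\pm(s))^\nu ds$. For each sign, define $E_\pm(p)$ and $q_\pm(p)$ parametrically, with $\lambda>0$, by
$$p=\frac{I_{1/2}}{3\sqrt2\,\pi\beta},\qquad E_\pm=\frac{I_{3/2}}{54\sqrt2\,\pi\beta^2},\qquad q_\pm=\frac{\sqrt2}\pi I_{-1/2}.\tag{3.1}$$

**Lemma 1.** *The functions $E_\pm$ are smooth, increasing and strictly convex on $p>0$, with $E_\pm(0)=0$ and $E_\pm'=p/q_\pm$. As $p$ grows from $0$ to $\infty$, $q_-$ increases strictly from $1$ to $\infty$, and $q_+$ decreases strictly from $1$ to $0$.*

*Proof.* The product formula for the sine gives
$$\mu_\pm(s)=\sum_{m\ge1}\Big[\mp\log\Big(1\mp\frac{s^2}{\pi^2m^2}\Big)+\frac{2s^2}{\pi^2m^2\mp s^2}\Big].$$
So $\mu_+'(s)/s$ increases from $1$ to $\infty$, and $\mu_-'(s)/s$ decreases from $1$ to $0$. With $\lambda=\mu_\pm(a)$ we have
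$$q_\pm=\frac2\pi\int_0^1\Big(2\int_\xi^1\frac{\mu_\pm'(a\eta)}{a\eta}\,\eta\,d\eta\Big)^{-1/2}d\xi.$$
This gives the smoothness, monotonicity and limits of $q_\pm$. Differentiation of (3.1) gives $dp/d\lambda=q_\pm/(12\beta)$ and $dE_\pm/d\lambda=p/(12\beta)$.

Both functions $\mu_\pm$ are convex. For $\mu_+$ this is seen from the series, and
$$\mu_-''=s^{-2}-\sinh^{-2}s+2(s\coth s-1)\sinh^{-2}s>0.$$
Thus $p$ is proportional to the area of the convex set $\mu_\pm(|s|)+\zeta^2\le\lambda$. By the Brunn–Minkowski inequality, $\sqrt p$ is concave in $\lambda$. Hence $E_\pm'=\sqrt p\,/(24\beta\,\partial_\lambda\sqrt p)$ increases strictly. ∎

**Theorem 1.** *Let $\alpha>0$, $p>0$ and $q\in\mathbb R$. The spectrum of $H_1$ in $\mathcal H_q(p)$ has the ends $-gE_-(p)$ and $gE_+(p)$.*

1. *The lower end is an eigenvalue if and only if $q=-q_-(p)$. It is then simple.*
2. *The upper end is an eigenvalue if and only if $q=q_+(p)$. It is then simple.*
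3. *For $q=0$ there are no eigenvalues at all.*

The normalized eigenvector $\varphi_p$ at the lower end is the quantum soliton. Its speed is $gE_-'(p)$, which we write as $4\kappa^2$. Theorem 1 and Lemma 1 give the following rule.

**Corollary.** *In the fermionic Fock space, the lower end of the spectrum is an eigenvalue exactly at the charges $-N$, $N=2,3,\dots$, and for each of them at exactly one momentum $p_N$. This momentum is given by (3.1) at the unique root $\lambda$ of*
$$\frac{\sqrt2}{\pi}\int_{\mu_-(s)<\lambda}\frac{ds}{\sqrt{\lambda+1-s\coth s-\log(s^{-1}\sinh s)}}=N.\tag{3.2}$$
*The soliton parameter satisfies $\kappa_N^2=gp_N/(4N)$. The upper end is never an eigenvalue.*

Since $\mu_-'(s)\to2$ at infinity, $I_{-1/2}\sim\lambda^{1/2}$ and $I_{1/2}\sim\lambda^{3/2}/3$ for large $\lambda$. Hence, as $N\to\infty$,
$$\kappa_N\sim\frac{\sqrt{2\pi}}{4\alpha}N,\qquad p_N\sim\frac83\alpha\kappa_N^3,\qquad gE_-(p_N)\sim\frac{32}5\alpha\kappa_N^5.$$
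We recover (1.1), together with the momentum and energy of the classical soliton. The value $N=1$ allowed by (1.1) does not occur.

The next theorem is a quantum counterpart of the orbital stability of the classical soliton [14].

**Theorem 2.** *Fix $q\in\mathbb R$ and $p,\sigma,\varepsilon>0$. There is $\eta>0$ such that every unit vector $\Psi\in\mathcal H_q$ with*
$$\|(P-p)\Psi\|+\|(H_1+gE_-(p))\Psi\|<\eta$$
*satisfies*
$$\sup_{t\in\mathbb R}\big\|\rho_\sigma(e^{-itH_1}\Psi)-\rho_\sigma(\varphi_p)\big\|_{\rm tr}<\varepsilon.$$
*The same holds at the upper end.*

Such vectors exist in every sector, by the first assertion of Theorem 1.

From now on, $E$ and $q_*$ denote $E_\pm$ and $q_\pm$ with the sign of $b$.

## 4. Ends of the spectrum

### 4.1. The circle

On polynomials of degree $n$ in variables $X_k$ of degree $k$, consider
$$H_n=\frac12\sum_{k,l}\big(klX_{k+l}\partial_k\partial_l+(k+l)X_kX_l\partial_{k+l}\big)+b\sum_k(k^3-k)X_k\partial_k.$$
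By the Perron–Frobenius theorem, its largest eigenvalue $\mathcal E_n(b)$ is simple for all real $b$. Also $\mathcal E_n(0)=n(n-1)/2$.

We use the Bethe equations
$$72b^2z_i=\sum_{l\ne i}h(z_i-z_l),\qquad h(z)=\frac1{z(z^2-1)},\qquad i=1,\dots,n.\tag{4.1}$$
They are a limit of the equations for the intermediate long wave model [15, 16]. We verify directly that they produce an eigenvector.

Put $C_{il}=(1+z_i-z_l)^{-1}$. For a set $B$ of $k$ indices, let $U_B$ be the sum of $\prod_{i\in B}C_{i\pi(i)}$ over the cyclic permutations $\pi$ of $B$. Put
$$Z_B=\sum_{i\in B}z_i,\qquad Q_B=\sum_{i\in B}z_i^2,\qquad S(B_1,B_2)=\sum_{i\in B_1,\,l\in B_2}h(z_i-z_l).$$
In the following sums, $B=B_1\sqcup B_2$ runs over ordered decompositions with sizes $k_1,k_2\ge1$:
$$6\sum k_1^2k_2^2U_{B_1}U_{B_2}=\big[k^4-k^2-12(kQ_B-Z_B^2)\big]U_B,\tag{4.2}$$
$$\sum_{k_1\text{ fixed}}Z_{B_1}U_{B_1}U_{B_2}S(B_1,B_2)=-\frac k2U_B.\tag{4.3}$$

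To prove (4.2), take
$$G=\log\det\big(\delta_{il}+\epsilon_ie^{t_1+2z_it_2+(3z_i^2+1/4)t_3}C_{il}\big).$$
This is the logarithm of a KP soliton tau function [17], so $G_{1111}+6G_{11}^2+3G_{22}-4G_{13}=0$. The coefficient of $\prod_{i\in B}\epsilon_i$ in $G$ at $t=0$ is $(-1)^{k-1}U_B$. The same coefficient of the equation is (4.2).

To prove (4.3), take the Lax matrix $L_{il}=\epsilon_iC_{il}$ of the rational Ruijsenaars–Schneider model. Its brackets are
$$\{z_i,z_l\}=0,\qquad\{z_i,\epsilon_l\}=\delta_{il}\epsilon_l,\qquad\{\epsilon_i,\epsilon_l\}=-2h(z_i-z_l)\epsilon_i\epsilon_l\quad(i\ne l).$$
With $z=\operatorname{diag}(z_i)$, they imply [18]
$$\{\operatorname{tr}zL^{k_1},\operatorname{tr}L^{k_2}\}=k_2\operatorname{tr}L^{k_1+k_2}.$$
This is a rational identity, so it holds for complex $z_i$. Terms coming from $\{z_i,\epsilon_i\}$ are divisible by $\epsilon_i^2$. Hence the coefficient of $\prod_{i\in B}\epsilon_i$ is (4.3).

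Now consider the sum over set partitions of $\{1,\dots,n\}$,
$$\Psi=\sum\ \prod_{\text{blocks }B}\big(-12b\,|B|\,U_BX_{|B|}\big).$$
It is nonzero, since it contains $X_1^n$. By (4.2), the merging and dispersion terms of $H_n$ together have the effect of multiplying each summand by $12b\sum_B(Q_B-Z_B^2/|B|)$. Summing (4.1) over blocks gives
$$-12b\sum_B\frac{Z_B^2}{|B|}=-\frac1{6b}\sum_{B_1\ne B_2}\frac{Z_{B_1}}{|B_1|}S(B_1,B_2).$$
Collect the terms with given $B=B_1\cup B_2$ and apply (4.3). The result is
$$12bk\,U_B\cdot\frac k2\sum_{k_1+k_2=k}X_{k_1}X_{k_2}$$
times the factors of the other blocks. This cancels the splitting term of $H_n$. Thus $H_n\Psi=12b\sum_iz_i^2\,\Psi$.

Take $z_i=\zeta_i$ for $b>0$ and $z_i=\sqrt{-1}\,\zeta_i$ for $b<0$, with real increasing $\zeta_i$. Then (4.1) is the stationarity condition for
$$W=72b^2\sum_i\zeta_i^2+\sum_{i<l}w(\zeta_l-\zeta_i),\qquad w(\zeta)=\mp\log(1\mp\zeta^{-2}).$$
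The upper sign is for $b>0$, in which case $w=+\infty$ for $\zeta\le1$. The function $w$ is positive, decreasing and convex. So $W$ has a unique minimizer, continuous in $b\ne0$.

As $b\to0$, in the variables $\eta_i=|b|^{1/2}\zeta_i$, the function $W/|b|$ tends to
$$72\sum_i\eta_i^2+\sum_{i<l}(\eta_i-\eta_l)^{-2}=6n(n-1)+\frac12\sum_i\Big(12\eta_i-\sum_{l\ne i}\frac1{\eta_i-\eta_l}\Big)^2.$$
The squares vanish at rescaled Hermite zeros. At this minimum the two terms on the left are equal, by homogeneity. So our eigenvalue tends to $\mathcal E_n(0)$. Since the largest eigenvalue is always simple, continuity gives, at the minimizer,
$$\mathcal E_n(b)=12|b|\sum_i\zeta_i^2.\tag{4.4}$$

### 4.2. Large $n$

Replace $b$ by $bp/n$ and put $c=72b^2p^2$. We use the classical convexity argument for one-dimensional crystals [19].

For $M$ points in an interval of length $L$, one has $\sum_i(\zeta_{i+m}-\zeta_i)\le mL$. By Jensen's inequality their interaction is at least
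$$\sum_{m<M}(M-m)\,w\big(mL/(M-m)\big).$$
Equal spacing gives at most $M\sum_mw(mL/M)$. So the minimal energy per unit length at density $d$ tends to $d\sum_mw(m/d)$ as $L\to\infty$. The derivative of this function at $d=s/\pi$ is $\mu_\pm(s)$. Its Legendre transform is therefore $\pi^{-1}\int(\lambda-\mu_\pm(s))_+ds$.

Divide the axis into intervals of length $L$. For a lower bound on $W-\lambda n$, discard the interaction between intervals and minimize in each; the first term of the Jensen bound excludes unbounded densities. For an upper bound, use equally spaced blocks separated by gaps of length $2$. The interaction between blocks is $O(\log L)$ per block. Letting $n\to\infty$ and then $L\to\infty$, we get
$$\lim\frac{\min W}n=\sup_\lambda\Big[\lambda-\frac1\pi\iint(\lambda-c\zeta^2-\mu_\pm(s))_+\,ds\,d\zeta\Big]=\sup_\lambda\Big[\lambda-\frac{4I_{3/2}(\lambda)}{3\pi\sqrt c}\Big].$$
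The maximizing $\lambda$ is the one in (3.1). As $\min W$ is concave in $c$, we may differentiate the limit. This gives $n^{-3}\sum\zeta_i^2\to2I_{3/2}/(3\pi c^{3/2})$. By (4.4),
$$\lim_{n\to\infty}(p/n)^2\,\mathcal E_n(bp/n)=E(p).\tag{4.5}$$

### 4.3. The axis

**Lemma 2.** *In every sector, the top of the spectrum of $H$ in $\mathcal H_q(p)$ is $E(p)$. Moreover, $H^\sigma\le E(P)$ on $\mathcal F_\sigma$, and $\widetilde H_p\le E(p)$ on the subspace $P<p$.*

*Proof.* Denote the top by $\bar E_q(p)$, and first let $q=1$. Restrict (2.3) to momenta in $(p/n)\mathbb N$, replacing the integral by a Riemann sum. The resulting matrix $H^{(n)}$ is symmetric for the law of the cycle lengths of a uniform permutation. This law converges to $PD(1)$ [20]. By (4.5), the top eigenvalue of $H^{(n)}$ tends to $E(p)$.

The operator $H$ is bounded on Lipschitz functions for the $\ell^1$ distance, and $H^{(n)}f-Hf=O(1/n)$ uniformly for such $f$. So $e^{tH^{(n)}}1-e^{tH}1\to0$ uniformly on the lattice configurations. It follows that $\langle1,e^{tH}1\rangle\le e^{tE(p)}\|1\|^2$. The semigroup preserves positivity, and bounded functions are dense. Hence $\bar E_1\le E$.

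For the converse, delete from $H^{(n)}$ the moves with a soft part. This costs $C\sigma^{1/2}$ in norm. Bound the norm of the new semigroup by its largest row sum. Soft bosons are now inert, so we may regroup them until at most one has momentum below $\sigma/2$. This changes the potential by $O(\sigma^2)$. Restoring the deleted moves and letting $n\to\infty$, we get
$$e^{t(E(p)-C\sigma^{1/2})}\le\sup_x(e^{tH}1)(x),$$
where $|x|=p$ and $x$ has at most $2p/\sigma+1$ bosons.

Put $c'=3|b|R^2$, with $R>p$. On $P\le R$, the operator $H+c'P$ preserves the class of nonnegative functions that are nondecreasing in each momentum. This is seen from (2.3) after substituting $w=\xi x_i$. So $e^{t(H+c'P)}1$ belongs to this class.

The configurations in the supremum form a compact set. Each has a neighbourhood that is dominated, momentum by momentum, by every element of some set of positive $\Lambda_{p+\varepsilon}$-measure. A finite cover bounds the supremum by
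$$C_{\sigma,\varepsilon}\,e^{t(c'\varepsilon+\bar E_1(p+\varepsilon))}.$$
Let $t\to\infty$, and then $\sigma,\varepsilon\to0$. This gives $\bar E_1\ge E$.

The soft momentum can be arbitrarily small in every sector. So the top of $H^\sigma$ on $P\le p$ does not depend on $q$. By (2.4), neither does $\sup_{p'\le p}\bar E_q(p')$. As $E$ increases strictly and $\bar E_q$ is continuous, $\bar E_q=E$.

The operator $H^\sigma$ is a compression of $H$ in $\mathcal H_0$, which gives the second assertion.

For the third, let $F$ be supported where the marked momentum is bounded below. Taking the maximum of $|F|$ over the choices of the mark, we find $f\in L^2(\Lambda_p)$ with $|F|\le\iota_pf$ in the sector $|q|$. Positivity gives $|\langle F,e^{t\widetilde H_p}F\rangle|\le\|f\|^2e^{tE(p)}$. Such $F$ are dense. ∎

## 5. States near the end of the spectrum

Put $A=E(P)-H\ge0$. Fix any $q$. Let $\chi_n\in\mathcal H_q(p_n)$ be unit vectors with
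$$p_n\to p>0,\qquad\langle\chi_n,A\chi_n\rangle\to0.\tag{5.1}$$
Then $A\chi_n\to0$. We drop the index $n$ and put $F=\iota_p\chi$. The notation $X\lesssim Y$ means $\limsup_nX\le CY$ at fixed small $k,\sigma,\sigma'$, with $C$ independent of these parameters.

By Lemma 2, (2.4) and convexity,
$$H\le E(p-m_\sigma)+C\sigma^{1/2}\le E(p)-\frac{E(p)}pm_\sigma+C\sigma^{1/2}.$$
Therefore
$$\langle\chi,m_\sigma\chi\rangle\lesssim\sigma^{1/2}.\tag{5.2}$$
In particular, the squared norm of $F$ on the strip $p-k\le P<p$ is $\lesssim k^{1/2}$.

### 5.1. The soft cloud

Let $x+k\mathbf e_i$ denote $x$ with $x_i$ increased by $k$. From (2.3) we obtain, for almost every $k$, the pull-through formula
$$a_kH=(H+bk^3)a_k+k\ell_k+kT_k,\tag{5.3}$$
where
$$(\ell_kf)(x)=\sum_ix_if(x+k\mathbf e_i),\qquad T_k=\frac12\int_0^ka_wa_{k-w}\,dw.$$
By (2.1), (2.2) and the Cauchy–Schwarz inequality,
$$\ell_k=\sqrt{p(p-k)}\,\iota_{p-k}^*\iota_p,\qquad\int_0^p\|a_kf\|^2dk\le p\|f\|^2,\qquad\int_0^\sigma\|T_kf\|^2\frac{dk}k\le\|m_\sigma f\|^2.\tag{5.4}$$

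**Lemma 3.** *For $0<\sigma'<\sigma$,*
$$\int_{\sigma'}^\sigma\Big\|a_k\chi-\frac{q_*}p\ell_k\chi\Big\|^2\frac{dk}k\lesssim\sigma^{1/2},\qquad\langle\chi,N_\sigma\chi\rangle\lesssim\log\frac1\sigma.$$

*Proof.* Put $\widetilde A_p=E(p)-\widetilde H_p$. On $P\le R$ we have
$$\Big\|\int f_w(P)a_w\,dw\Big\|^2\le R\sup_P\int|f_w(P)|^2dw.$$
The second difference of $(p-P-w)_+$ in $p$, with step $k$, is at most $k$. It is supported on a $w$-interval of length $2k$. Since $E$ is smooth, (2.5) gives
$$\|\widetilde A_{p+k}+\widetilde A_{p-k}-2\widetilde A_p\|\le Ck^{3/2}.$$
Now $\langle F,\widetilde A_pF\rangle\to0$, and $\langle F,\widetilde A_{p+k}F\rangle\ge0$ by Lemma 2. Hence $\langle F,\widetilde A_{p-k}F\rangle\lesssim k^{3/2}$.

The strip $p-k\le P<p$ is invariant under $\widetilde A_{p-k}$, and there $\widetilde A_{p-k}\ge-Ck$. By (5.2), the same estimate therefore holds for the part of $F$ in $P<p-k$. On that subspace $\widetilde A_{p-k}$ is nonnegative and commutes with $\iota_{p-k}\iota_{p-k}^*$. Thus
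$$\langle\ell_k\chi,A\ell_k\chi\rangle\lesssim k^{3/2}.\tag{5.5}$$

Put $\omega=E(p)-E(p-k)-bk^3$. By Lemma 1, $\omega=kp/q_*+O(k^2)$. Formula (5.3) gives
$$a_k\chi=(A+\omega)^{-1}\big(k\ell_k\chi+kT_k\chi+a_kA\chi\big).$$
For any vector $\xi$,
$$\|\omega(A+\omega)^{-1}\xi-\xi\|^2\le\langle\xi,A\xi\rangle/\omega.$$
By (5.5), the first term differs from $q_*\ell_k\chi/p$ by a vector of squared norm $\lesssim k^{1/2}$. The other two terms are bounded by (5.4), (5.2) and $A\chi\to0$. Integration, with Fatou's lemma, proves the first assertion.

The second assertion follows from the first and (5.4), since $\|\ell_k\|\le p$ and $\langle\chi,N_\sigma\chi\rangle\le1+\int_\sigma^p\|a_k\chi\|^2dk/k$. ∎

### 5.2. Localization

The next lemma says that it hardly matters which boson absorbs a small momentum. In the $x$-representation, this means that the bosons stay together.

**Lemma 4.**
$$\int\sum_{i,l}x_ix_l\,\big|\chi(x+k\mathbf e_i)-\chi(x+k\mathbf e_l)\big|^2\,d\Lambda_{p-k}(x)\lesssim k^{1/60}.$$

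*Proof.* Put $\tau=k^{-1/10}$, $\sigma=\tau^{-3}$ and $d=\tau^{-1/3}$. The left side is a bounded quadratic form, so we may replace $\chi$ by $\chi_\tau=e^{-\tau A}\chi$. By (5.2), the pairs with $\min(x_i,x_l)<d$ contribute $\lesssim d^{1/2}=k^{1/60}$.

Expand $\chi_\tau(x)$ in powers of $K$. This represents it as an integral over *histories* of duration $\tau$ starting at $x$. The weight of a history is the product of the rates of its moves in (2.3) and of $\exp\int(b\sum x_i^3-E(p))\,dt$. The integrand is $\chi$ at the final configuration. A history is a graph whose lines are bosons and whose vertices are moves.

Call a history *bad* if at least one of the following holds:

- (a) some move has a part at most $2\sigma$;
- (b) there are more than $\tau^2$ moves;
- (c) two initial bosons with momenta at least $d$ lie in different components of the graph.

Let $u(x)$ be the integral of the absolute values over all histories, and $u_{\rm bad}(x)$ the integral over the bad ones. Taking absolute values replaces $q$ by $|q|$ and $\chi$ by $|\chi|$, and it preserves (5.1). So $u-|\chi|\to0$ in norm, and
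$$\|u_{\rm bad}\|^2\le\langle u,u_{\rm bad}\rangle=\langle|\chi|,u_{\rm bad}\rangle+o(1).$$
We estimate the last scalar product.

By Duhamel's formula and the bound used for (2.4), case (a) contributes at most $C\tau\sigma^{1/2}=C\tau^{-1/2}$. Case (b) contributes at most $e^{C\tau}\sum_{m>\tau^2}(C\tau)^m/m!$. By Lemma 3, the histories with $N_\sigma>\tau^{1/2}$ at either end contribute $\lesssim\tau^{-1/2}\log\tau$.

In each remaining history of type (c), colour one of the two components red and everything else blue. The red bosons are hard, and their total momentum $m$ lies in $[d,p-d]$. By (2.1), the sum over coloured histories is bounded by a matrix element of
$$\exp\tau\big(H^\sigma\otimes1+1\otimes H-E(p)\big).$$
It is taken in the vector
$$|\chi|(x_{\rm red}\cup x_{\rm blue})\,1_{N_\sigma\le\tau^{1/2}},$$
restricted to these values of $m$. The squared norm of this vector is at most $2^{\sqrt\tau}$, the number of colourings. Lemma 2 bounds the generator by $E(m)+E(p-m)-E(p)$. By strict convexity this is at most $-cd$, with $c>0$. The contribution is therefore at most $2^{\sqrt\tau}e^{-c\tau^{2/3}}$. Altogether,
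$$\|u_{\rm bad}\|^2\lesssim\tau^{-1/2}\log\tau.\tag{5.6}$$

Now let $x_i,x_l\ge d$, and put $x'=x+k\mathbf e_i$, $x''=x+k\mathbf e_l$. For each labelled graph with at most $\tau^2$ vertices that connects $i$ to $l$, fix a simple path between them. Transport the momentum $k$ along this path, changing each of its lines by $\pm k$ so that momentum is conserved at the vertices.

Apply this map to the histories from $x'$ with such a graph and with all parts above $\sigma$. It has the following properties.

- It produces histories from $x''$ with the same final configuration.
- For each graph it is a translation of the splitting variables, so it is injective and has Jacobian $1$.
- It changes the weight by a factor $1+O(k\tau^2/\sigma)=1+O(k^{1/2})$.
- The histories outside its domain, and those outside its range, are bad.

Consequently,
$$|\chi_\tau(x')-\chi_\tau(x'')|\le Ck^{1/2}u(x')+u_{\rm bad}(x')+u_{\rm bad}(x'').$$
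By (2.2), $\int\sum_ix_if(x+k\mathbf e_i)\,d\Lambda_{p-k}\le p\int f\,d\Lambda_p$ for $f\ge0$. Squaring, integrating and using (5.6) completes the proof. ∎

We rewrite these estimates in terms of $F$. Lemma 4 and the bound on the strip give
$$\int\sum_lz_l\,|F(z+k\mathbf e_l)-F(z)|^2\,d\Lambda(z)\lesssim k^{1/60}\tag{5.7}$$
and $\|p^{-1}\iota_{p-k}\ell_k\chi-F\|^2\lesssim k^{1/60}$. Also $a_kF=(1-k/p)^{1/2}\iota_{p-k}a_k\chi$. Lemma 3 now yields
$$\int_{\sigma'}^\sigma\|(a_k-q_*)F\|^2\frac{dk}k\lesssim\sigma^{1/60}.\tag{5.8}$$
Thus the soft cloud has charge $q_*$, whatever the original sector.

## 6. Existence, uniqueness and stability

**Compactness.** Take any sequence (5.1); such sequences exist by Lemma 2. Embed $\mathcal F_\sigma$ in $\mathcal H_{q_*}$ by tensoring with the soft coherent vector on which $a_k=q_*$. Let $\Pi_\sigma$ be the projection onto its image.

Choose $\sigma_n\to0$ so slowly that (5.8) remains true with $\sigma'=\sigma_n$, for each fixed $\sigma$. Regard $\varrho_n=\rho_{\sigma_n}(\chi_n)$ as a density matrix on $\mathcal H_{q_*}$. The complement of a vacuum projection is bounded by the number operator:
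$$1-\Pi_\sigma\le\int_0^\sigma(a_k-q_*)^*(a_k-q_*)\frac{dk}k.$$
So (5.8) gives
$$\operatorname{tr}\varrho_n(1-\Pi_\sigma)\lesssim\sigma^{1/60}.\tag{6.1}$$

At fixed $\sigma$, the vectors $F_n$ contain at most $R/\sigma$ hard bosons, with momenta in $[\sigma,R]$. Averaging these momenta over shifts in $(0,\varepsilon)$ is a compact operator on this part of $\mathcal F_\sigma$. By (5.7), it changes $F_n$ in norm by at most $C_\sigma\varepsilon^{1/120}+o(1)$. Hence the matrices $\rho_\sigma(\chi_n)$ are precompact in trace norm. By (6.1), so are the $\varrho_n$.

Let $\varrho$ be a limit point. Its restriction to each $\mathcal F_\sigma$ is the limit of $\rho_\sigma(\chi_n)$ along the subsequence. In particular, $\varrho$ is supported on $P\le p$, and hence on $P<p$.

**Existence.** In (2.5), delete the soft modes and replace $P$ by the hard momentum. Call the result $\widetilde H_p^\sigma$. It acts on $\mathcal F_\sigma$. On bounded momenta it is bounded and norm continuous in $p$. In a unit vector $F$ with $P\le R$, its mean differs from that of $\widetilde H_p$ by at most $C(\sigma^{1/2}+\|m_\sigma F\|)$. So (5.1) and (5.2) imply
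$$\operatorname{tr}\varrho\widetilde H_p^\sigma\ge E(p)-C\sigma^{1/4}.$$
Letting $\sigma\to0$ gives $\operatorname{tr}\varrho\widetilde H_p\ge E(p)$. By Lemma 2, $\varrho$ is supported on the eigenspace of $\widetilde H_p$ with eigenvalue $E(p)$. This eigenspace is therefore nonzero.

**Uniqueness.** Since $q_*>0$, the operator $\widetilde H_p$ plus a constant preserves positivity on $P<p$. It is also irreducible. Indeed, by (2.5) the indicator of an invariant set is almost everywhere unchanged when one boson is removed. It is then a tail function of the Poisson process at $k=0$, and it is constant by Kolmogorov's zero–one law.

By the Perron–Frobenius theorem [21, Theorem XIII.43], the eigenvalue is simple and has a strictly positive eigenvector $F_*$. The vector $\iota_p^*F_*$ is nonzero and is an eigenvector of $H$. As $\iota_p$ is an isometric intertwiner, $E(p)$ is a simple eigenvalue in $\mathcal H_{q_*}(p)$. Its eigenvector $\varphi$ satisfies $\iota_p\varphi=F_*$.

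**Stability.** Every limit point $\varrho$ is thus the projection onto $\iota_p\varphi$. We have proved that (5.1) implies $\rho_\sigma(\chi_n)\to\rho_\sigma(\varphi)$ in trace norm.

Let $\Psi$ be as in Theorem 2, and reverse the sign of $j$ if necessary. By Chebyshev's inequality, all but a small part of its norm lies at momenta close to $p$ whose components have a small mean of $A$. These properties are preserved by the evolution. Averaging over the momentum proves Theorem 2.

**Other charges.** Suppose that $E(p)$ is an eigenvalue in $\mathcal H_q(p)$. Apply (5.8) to the constant sequence formed by a normalized eigenvector. We get $\int_0^\sigma\|(a_k-q_*)F\|^2dk/k<\infty$. So the averages
$$\frac1{\log(\sigma/\sigma')}\int_{\sigma'}^\sigma a_kF\,\frac{dk}k$$
tend to $q_*F$ as $\sigma'\to0$. On the other hand, $a_k-q$ is a Fock annihilation operator for small $k$. Tested against vectors with finitely many of its quanta, these averages tend to $qF$. Hence $q=q_*$. This proves parts 1 and 2 of Theorem 1.

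**The neutral sector.** Let $H\phi=e\phi$ in $\mathcal H_0(p)$, with any real $e$. Let $\Pi$ project onto the configurations without soft bosons, so that $\Pi\phi\to\phi$ as $\sigma\to0$. Moves that leave or enter this set have total rate $O(\sigma)$ from any configuration. Hence $\|[H,\Pi]\|\le C\sigma$.

For $\sigma/4<k<\sigma/2$, let $\xi_k$ be $\Pi\phi$ dilated to the momentum $p-k$. Formula (5.3) gives
$$k^{-1}\big\langle(e-H-bk^3)\xi_k,\,a_k\phi\big\rangle=\big\langle\xi_k,(\ell_k+T_k)\phi\big\rangle.\tag{6.2}$$
The vector $(e-H-bk^3)\xi_k$ has norm $O(\sigma)$. It is supported on configurations with at most two bosons below $\sigma/2$. If $\Pi'$ projects onto these configurations, then (2.1) gives
$$\int_{\sigma/4}^{\sigma/2}\|\Pi'a_k\phi\|^2\frac{dk}k\le3\|(1-\Pi)\phi\|^2\to0.$$

Integrate (6.2) over this interval with the measure $dk/k$. The left side tends to zero. By (5.4), so does the term with $T_k$. Finally, after dilation $\ell_k$ tends strongly to $p$: this is clear on continuous compactly supported functions, and $\|\ell_k\|\le p$. We obtain $p\|\phi\|^2\log2=0$, so $\phi=0$. This completes the proof of Theorem 1. ∎

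## 7. Conclusion

The quantum KdV equation on the whole axis has one soliton eigenvector for each positive momentum, and its charge varies continuously with the momentum. The fermionic Fock space selects the solitons of integer charge. This gives the exact rule (3.2) in place of (1.1).

Pogrebkov observed that his soliton states lie outside the neutral sector. Theorem 1 gives a spectral form of this observation, since that sector has no eigenvector of positive momentum. Nevertheless, by Theorem 2 it contains wave packets whose modes above any fixed momentum stay close to those of a soliton for all times.

We have not excluded eigenvalues in the interior of the spectrum in the charged sectors. Scattering states of several solitons, and the corresponding problem for the Magri bracket, are not treated here.

## References

1. A. K. Pogrebkov, *On quantization of the KdV equation*, arXiv preprint (June 2001).
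2. B. Dubrovin, *Ann. Henri Poincaré* **17** (2016) 1595.
3. G. Ruzza, D. Yang, arXiv:2104.01480.
4. M. Pustilnik, K. A. Matveev, arXiv:1507.05639.
5. K. A. Matveev, arXiv:2302.01964.
6. A. Imambekov, L. I. Glazman, *Phys. Rev. Lett.* **102** (2009) 126405.
7. T. Price, A. Lamacraft, arXiv:1509.08332.
8. J. Fröhlich, *Ann. Inst. H. Poincaré* A **19** (1973) 1.
9. T. Chen, J. Fröhlich, arXiv:math-ph/0601009.
10. D. Hasler, B. Hinrichs, O. Siebert, arXiv:2302.06998.
11. A. L. Carey, S. N. M. Ruijsenaars, *Acta Appl. Math.* **10** (1987) 1.
12. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge Univ. Press (2017).
13. E. Mayer-Wolf, O. Zeitouni, M. Zerner, *Electron. J. Probab.* **7** (2002), no. 8.
14. T. B. Benjamin, *Proc. Roy. Soc. London* A **328** (1972) 153.
15. A. V. Litvinov, arXiv:1307.8094.
16. G. Bonelli, A. Sciarappa, A. Tanzini, P. Vasko, *JHEP* **07** (2014) 141.
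17. T. Miwa, M. Jimbo, E. Date, *Solitons*, Cambridge Univ. Press (2000).
18. V. Ayadi, L. Fehér, arXiv:0909.2753.
19. W. J. Ventevogel, *Physica* A **92** (1978) 343.
20. R. Arratia, A. D. Barbour, S. Tavaré, *Logarithmic Combinatorial Structures*, EMS (2003).
21. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press (1978).
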